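\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Optimality of the Hardy-Leray estimate]{Optimality of the Hardy-Leray estimate\\ for Stokes flows in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hardy-Leray inequality gives $u/|x|\in L^2$ for the solution $u$ of the stationary Stokes problem in any domain of $\R^N$, $N\ge3$. We prove that no stronger power weight is possible. In every dimension $N\ge3$ we construct a bounded domain, smooth except at the origin, and a smooth compactly supported force for which $|x|^{\gamma-1}u\notin L^2$ for all $\gamma<0$, $u\notin L^q$ for all $q>2N/(N-2)$, and $\nabla u\notin L^s$ for all $s>2$. Thus in three dimensions the velocity can be unbounded, and can even fail to lie in any $L^q$ with $q>6$. The same holds for steady Navier-Stokes flows with a small force. As a consequence, we determine the scale-invariant weighted $L^2$ estimates and the $L^s$-$L^q$ estimates of the velocity that hold uniformly in the domain.
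\end{abstract}
\maketitle

\section{Introduction}
The Hardy-Leray inequality bounds a weighted norm of a velocity field by its dissipation. We ask which weights can be controlled for solutions of the Stokes system when nothing is assumed about the domain.

\subsection{Basic notation and definitions}
We always assume $N\ge3$ and put $2^*=2N/(N-2)$. Open balls are denoted by $B(x,\rho)$, and $B_\rho=B(0,\rho)$. A domain is a connected open set. A \emph{test field} in an open set $\Omega$ is a solenoidal field in $C_c^\infty(\Omega)^N$. We write
\[
\langle u,v\rangle=\int_{\R^N}\nabla u\cdot\nabla v\,dx,\qquad \|u\|=\langle u,u\rangle^{1/2},
\]
and let $V(\Omega)$ be the completion of the test fields in this norm. Fields are extended by zero, so $V(\Omega)$ is a closed subspace of
\[
V=V(\R^N)=\{v\in L^{2^*}(\R^N)^N:\ \nabla v\in L^2,\ \Div v=0\}.
\]
For bounded $\Omega$ and $f\in L^2(\Omega)^N$, the \emph{Stokes flow} with force $f$ is the unique $u\in V(\Omega)$ satisfying
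\begin{equation}\label{weak}
\langle u,v\rangle=\int f\cdot v\,dx+\kappa\int(u\otimes u)\cdot\nabla v\,dx\qquad\forall v\in V(\Omega)
\end{equation}
with $\kappa=0$. It is the weak solution of $-\Delta u+\nabla\pi=f$, $\Div u=0$, $u|_{\partial\Omega}=0$. For $N=3$ and $\kappa=1$, \eqref{weak} defines the steady \emph{Navier-Stokes flow}, which exists and is unique when $f$ is small.

\subsection{Preceding results and motivation}
The Hardy-Leray inequality
\begin{equation}\label{HL}
\int_{\R^N}|\nabla u|^2|x|^{2\gamma}dx\ge C_{N,\gamma}\int_{\R^N}|u|^2|x|^{2\gamma-2}dx
\end{equation}
originates in Leray's work on viscous fluids \cite{Le}. Costin and Maz'ya \cite{CM} showed that its constant improves for axisymmetric solenoidal fields. Hamamoto \cite{H} found the best constant over all test fields in $\R^N\setminus\{0\}$ for every $\gamma\in\R$. In particular,
\[
C_{N,0}=\frac{(N-2)^2}{4}\cdot\frac{(N+2)^2}{N^2+4N-4},\qquad C_{3,0}=\frac{25}{68}.
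\]
For the Rellich-Leray inequality and recent work on related solenoidal improvements, see \cite{H2,DDLLN}.

A main use of a variable weight is to control solutions near a singular point. Let $u$ solve $-\Delta u=f$ with zero boundary values. Testing with $|x|^{2\gamma}u$ and applying Hardy's inequality gives the estimate of Rellich-Leray type
\begin{equation}\label{RL}
\int_\Omega|f|^2|x|^{2\gamma+2}dx\ge c\int_\Omega|u|^2|x|^{2\gamma-2}dx
\end{equation}
in every domain, for $|\gamma|<\frac{N-2}2$ and $c=\big(\frac{(N-2)^2}4-\gamma^2\big)^2$. For the Stokes system the field $|x|^{2\gamma}u$ is not solenoidal when $\gamma\ne0$, and a pressure term appears. One may hope that the solenoidal gain in \eqref{HL} absorbs this term, at least for small $|\gamma|$.

The known results encourage this hope. Under geometric conditions, the gradient of a Stokes flow is integrable to a power greater than two \cite{GM}. In three-dimensional Lipschitz domains, a flow with a smooth force is H\"older continuous \cite{Sh1,BS}, and even $L^\infty$ resolvent estimates hold \cite{Sh2}. Conical points are treated in \cite{KMS,DM}. In an \emph{arbitrary} three-dimensional domain, solutions of the biharmonic Dirichlet problem have bounded gradient \cite{MM}. Solutions of the Lam\'e system $-\Delta u-\alpha\nabla\Div u=f$ are bounded there if $\alpha$ lies between about $-0.194$ and $1.524$, by the work of Luo and Maz'ya \cite{LM}. Regularity without assumptions on the domain is a recurring subject of Maz'ya's list of problems \cite{Ma}.

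In the negative direction, the weighted positivity used in \cite{LM} fails for large $\alpha$, and the Caccioppoli inequality can fail for fields that solve the Stokes system on their support \cite{DHN}. Unbounded solutions are known for certain fourth-order equations in cones of high dimension \cite{MN}. None of these results decides whether Stokes flows in general domains are bounded when $N=3$, or whether they gain any integrability over the energy class.

\subsection{Main results}
By Sobolev's inequality, every $v\in V$ satisfies
\begin{equation}\label{morrey}
\int_{B(x,\rho)}|v|\le C\rho^{\frac N2+1}\|v\|.
\end{equation}
We show that Stokes flows with smooth forces obey no better power law.

\begin{theorem}\label{T1}
Let $\Omega_0\subset\R^N$ be a smooth bounded domain and $f\in C_c^\infty(\Omega_0)^N$. Let $B\subset\Omega_0\setminus\supp f$ be a ball in which the Stokes flow in $\Omega_0$ with force $f$ does not vanish identically. Then there are a compact set $F\subset B$ and a point $x_*\in F$ with the following properties. The set $\Omega=\Omega_0\setminus F$ is a domain whose boundary is $C^\infty$ except at $x_*$, and the Stokes flow $u$ in $\Omega$ with force $f$ satisfies
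\begin{equation}\label{main}
\limsup_{\rho\to0}\ \rho^{-\frac N2-1-\eps}\int_{B(x_*,\rho)}|u|\,dx=\infty\qquad\forall\eps>0.
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] if $x_*$ is taken as the origin, both integrals in \eqref{HL} diverge for every $\gamma<0$;
\item[(ii)] $u\notin L^q(\Omega)$ for every $q>2^*$, and $\nabla u\notin L^s(\Omega)$ for every $s>2$.
\end{enumerate}
If $N=3$ and $|\Omega_0|^{1/6}\|f\|_{L^{6/5}}$ is less than a suitable absolute constant, the same statement holds for Navier-Stokes flows.
\end{theorem}

A ball $B$ as in the theorem exists whenever $f$ is supported in a closed ball inside $\Omega_0$ and $\int f\ne0$. Otherwise the velocity would vanish and the pressure would be constant outside that ball, and integrating the equation would give $\int f=0$.

\begin{theorem}\label{T2}
Consider Stokes flows $u$ with forces $f\in C_c^\infty(\Omega)^N$.
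\begin{enumerate}
\item[(a)] Inequality \eqref{RL} holds with one constant $c>0$ for all smooth domains $\Omega\Subset\R^N\setminus\{0\}$ if and only if $\gamma=0$. In that case the best constant is $C_{N,0}^2$.
\item[(b)] Let $1\le s,q\le\infty$. The estimate $\|u\|_{L^q}\le C\|f\|_{L^s}$ holds with one constant for all smooth domains $\Omega\subset B_1$ if and only if $q\le\frac{2N}{N-2}$ and $s\ge\frac{2N}{N+2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the Laplacian, the estimate in (b) holds whenever $\frac1s-\frac1q<\frac2N$. So incompressibility improves the constant at $\gamma=0$ but destroys the estimates in every other weight. The domain of Theorem~\ref{T1} has infinitely many boundary components. We make no claim about logarithmic improvements of \eqref{morrey}.
\end{remark}

\subsection{An overview of the rest of this paper}
The following heuristic, for $N=3$, explains the construction. Place a thin hollow tree with $1/r$ tips of size $r$ in a uniform stream. If the branches are slender, they hardly shield the tips. Each tip then acts as a Pitot tube and can supply a flux of order $r^2$ at a pressure of order $1/r$. The branches join these fluxes at a single opening of radius $\delta$, which passes a flux of order $\delta^3$ times the pressure. For $\delta=r^{2/3}$ the velocity in the opening is of order $\delta^{-1/2}$, the largest value allowed by \eqref{morrey}.

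Section~\ref{S2} collects standard tools. In Section~\ref{S3} we take a flat tree, for which the classical Papkovich-Neuber formula reduces the flow to one positive harmonic function. We bound the pressure at the tips from below by Moser's logarithmic estimate \cite{Mo}. In Section~\ref{S4} we hollow out the tree and estimate the flux. Section~\ref{S5} nests infinitely many trees by a gliding hump argument.

\section{Standard calculus of solenoidal fields}\label{S2}
We use the following classical facts; see \cite[Chapters III, IV, IX]{Ga} and \cite[Chapter II]{So}.
\begin{enumerate}
\item[(F1)] An element of $H^{-1}$ that annihilates the test fields in an open set equals $\nabla\pi$ with $\pi\in L^2_{\rm loc}$. In a bounded Lipschitz domain $G$ we have $\pi\in L^2(G)$ and $\|\pi-\pi_G\|_{L^2}\le C(G)\|\nabla\pi\|_{H^{-1}}$, where $\pi_G$ is the mean of $\pi$.
\item[(F2)] In such a domain, $\Div$ has a bounded linear right inverse from the mean-zero functions in $L^2(G)$ to $H^1_0(G)^N$. Moreover, $V(G)$ consists of all solenoidal fields in $H_0^1(G)^N$.
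\item[(F3)] Solutions of \eqref{weak} with smooth force are smooth in the interior. If $(v,\pi)\in H^1\times L^2$ solves the homogeneous Stokes system in a half-ball $B_\rho^+$ and $v=0$ on the flat part, then it is smooth up to that part, and
\[
\sup_{B^+_{\rho/2}}(|\nabla v|+|\pi|)\le C\rho^{-N/2}\big\||\nabla v|+|\pi|\big\|_{L^2(B_\rho^+)}.
\]
\end{enumerate}

\subsection{Cutting off and joining}
\begin{lemma}\label{cut}
For solenoidal $v\in H^1(B_{2\rho})^N$ there is a solenoidal $\Pi_\rho v\in H_0^1(B_{2\rho})^N$, linear in $v$ and equal to $v$ in $B_\rho$, such that
\[
\|\nabla\Pi_\rho v\|_{L^2(A)}\le C\big(\|\nabla v\|_{L^2(A)}+\rho^{-1}\|v\|_{L^2(A)}\big),\qquad A=B_{2\rho}\setminus\overline{B_\rho}.
\]
If $v\in V$, then $\|\Pi_\rho v\|\to0$ as $\rho\to0$, and $\|v-\Pi_\rho v\|\to0$ as $\rho\to\infty$.
\end{lemma}
\begin{proof}
Multiply $v$ by a standard cut-off function $\chi$. The function $\nabla\chi\cdot v$ has mean zero in $A$, so (F2) corrects the divergence there. The limits follow from $\rho^{-1}\|v\|_{L^2(A)}\le C\|v\|_{L^{2^*}(A)}$.
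\end{proof}

\begin{lemma}\label{dense}
Let $S$ be a finite union of compact convex polytopes of any dimensions. If $v\in V$ is continuous and vanishes on $S$, then $v\in V(\R^N\setminus S)$.
\end{lemma}
\begin{proof}
After replacing $v$ by $\Pi_\rho v$ with large $\rho$, we have $v\in H_0^1(G)^N$, where $G$ is a large open cube with $S$ removed. Let $\nabla\pi\in H^{-1}(G)^N$ be a functional annihilating the test fields in $G$. Up to a null set, $G$ is a finite union of open convex polytopes. By (F1) on each of them, $\pi\in L^2(G)$. Hence $\nabla\pi$ annihilates $v$, and the Hahn-Banach theorem gives the claim.
\end{proof}

Fix $\omega\in C_c^\infty(B_1)$ with integral one. For $B=B(x_0,\rho)$ put $\omega_B(x)=\rho^{-N}\omega((x-x_0)/\rho)$.

\begin{lemma}\label{duct}
For balls $B=B(x_0,\rho_0)$ and $B'=B(x_1,\rho_1)$ there is a smooth field $J$, compactly supported in their convex hull, such that $\Div J=\omega_B-\omega_{B'}$ and
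\[
\|J\|\le C\Big(1+\frac{|x_1-x_0|}{\max(\rho_0,\rho_1)}\Big)\min(\rho_0,\rho_1)^{-N/2}.
\]
\end{lemma}
We call $J$ the \emph{duct} from $B$ to $B'$.
\begin{proof}
Interpolate $x_s$ and $\rho_s$ affinely for $0\le s\le1$, and set
\[
J(x)=\int_0^1\Big(x_1-x_0+(\rho_1-\rho_0)\frac{x-x_s}{\rho_s}\Big)\omega_{B(x_s,\rho_s)}(x)\,ds.
\]
The integrand has divergence $-\partial_s\omega_{B(x_s,\rho_s)}$, and its norm is at most $C(|x_1-x_0|+|\rho_1-\rho_0|)\rho_s^{-N/2-1}$. Finally,
\[
\int_0^1\rho_s^{-N/2-1}ds\le C\max(\rho_0,\rho_1)^{-1}\min(\rho_0,\rho_1)^{-N/2}.\qedhere
\]
\end{proof}

\subsection{Flow past an obstacle}
Let $e=(0,\dots,0,1)$. For a compact set $K$, choose a test field $E$ in $\R^N$ equal to $e$ near $K$. The \emph{flow past $K$}, denoted by $U_K$, is the element of least norm in $e-E+V(\R^N\setminus K)$. It does not depend on $E$, and it is orthogonal to $V(\R^N\setminus K)$.

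\begin{lemma}\label{decay}
If $K\subset B_1$, then $w=e-U_K\in V$ satisfies $\|w\|\le C$ and
\[
|w|+|x||\nabla w|\le C|x|^{2-N}\qquad(|x|\ge3),
\]
where $C$ depends only on $N$.
\end{lemma}
\begin{proof}
The first bound follows from minimality, with $E=e$ on $B_1$. For $v\in V$, the field $v-\Pi_1v$ vanishes in $B_1$, so it lies in $V(\R^N\setminus K)$. Thus $\langle w,v\rangle=\langle w,\Pi_1v\rangle$. The right side extends to a functional on $H^1(B_2)^N$ of norm at most $C$, and $w$ is the convolution of this functional with the fundamental matrix of the Stokes system. That matrix is smooth off the origin and homogeneous of degree $2-N$, which gives the decay.
\end{proof}

\section{Flow past a planar tree}\label{S3}
Write $x=(x',z)$ and $x'=(y,t)$ with $y\in\R^{N-2}$, and identify $\R^{N-1}$ with $\{z=0\}$. The construction has two parameters. First we fix $\theta>0$, small in terms of $N$. Then we take an integer $k$, large in terms of $N$ and $\theta$, and put $r=2^{-k}$. In Sections~\ref{S3} and \ref{S4}, the constants $C,c$ depend only on $N$, while $C_\theta$ may also depend on $\theta$. All obstacles will lie in $B_{L-1}$, where $L=4N$.

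\subsection{The plate and its flow}
Let $I$ run over the dyadic subcubes of $I_0=[0,1]^{N-2}$ with side $h_I\ge r$. We call $I_0$ the \emph{root}, and the $r^{2-N}$ cubes of side $r$ the \emph{leaves}. Put $c_I=(y_I,h_I)\in\R^{N-1}$, where $y_I$ is the center of $I$. For $I\ne I_0$, let $\hat I$ be the parent of $I$ and $\ell_I$ the segment from $c_I$ to $c_{\hat I}$. Define
\[
D_I(\tau)=\ell_I+[-\tau h_I,\tau h_I]^{N-1},\qquad D=\bigcup_{I\ne I_0}D_I(3\theta)\subset\{z=0\}.
\]
On $\ell_I$ we have $h_I\le t\le2h_I$. So the sets $D_I(3\theta)$ have bounded overlap, and two of them meet only if their sizes are comparable. Moreover,
\begin{equation}\label{count}
\sum_{I\ne I_0}h_I^{N-2}=k.
\end{equation}

Let $1-\phi$ be the capacitary potential of $D$ in $\R^N$. Every point of $D$ is regular, since it lies in an $(N-1)$-dimensional convex polytope contained in $D$. Thus $\phi$ is continuous, even in $z$, zero on $D$, and harmonic with $0<\phi<1$ off $D$. Also $\nabla\phi\in L^2$, and $1-\phi\le(L/|x|)^{N-2}$. Odd reflection across $D$ gives
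\begin{equation}\label{refl}
|\nabla^j\phi|\le C_\theta h_I^{-j}\qquad(j\le3,\ \ x'\in D_I(2\theta),\ \ 0<|z|<\theta h_I/2),
\end{equation}
and in this region $\phi$ is smooth up to $z=0$ from either side. On the sets $D_I(2\theta)$ put $\mu(x')=2\partial_z\phi(x',0^+)$.

\begin{lemma}\label{explicit}
The pair $U=\phi e-z\nabla\phi$, $P=-2\partial_z\phi$ solves the homogeneous Stokes system off $D$. The field $U$ is continuous, vanishes on $D$, and satisfies $U-e\in V$. On the upper side of $D_I(2\theta)$,
\[
\partial_zU-Pe=\mu e.
\]
\end{lemma}
\begin{proof}
Off $D$ we have $\Div U=-z\Delta\phi=0$ and $\Delta U=-2\nabla\partial_z\phi=\nabla P$. Interior estimates in the balls $B(x,|z|/2)$ give $|z\nabla\phi|\le C\phi$ and $\int z^2|\nabla^2\phi|^2\le C\int|\nabla\phi|^2$. Hence $U$ is continuous and zero on $D$, and $\nabla U\in L^2(\R^N)$. At infinity, $U-e=O(|x|^{2-N})$. Finally, $\partial_zU=-(\nabla_{x'}\phi,0)-z\nabla\partial_z\phi$ vanishes on $D_I(2\theta)$.
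\end{proof}

\subsection{The leaves are not shielded}
\begin{lemma}\label{moser}
There is $\beta=C/\sqrt{\log(1/\theta)}$ such that at least half of the leaves satisfy $\mu(c_I)\ge r^{\beta-1}$.
\end{lemma}
\begin{proof}
The function $g=-\log\phi\ge0$ satisfies $\Delta g=|\nabla g|^2$ off $D$. Therefore
\begin{equation}\label{log}
\int\zeta^2|\nabla g|^2\le4\int|\nabla\zeta|^2
\end{equation}
for every Lipschitz function $\zeta$ with compact support in $\R^N\setminus D$.

Let $\Lambda(s)$ be $0$ for $s\le\theta^{1/2}$, be $1$ for $s\ge\theta^{1/4}$, and be affine in $\log s$ in between. The function $\zeta_I=\Lambda(\dist(x,\ell_I)/h_I)$ vanishes near $D_I(3\theta)$. Since $N\ge3$,
\[
\int|\nabla\zeta_I|^2\le\frac{Ch_I^{N-2}}{\log^2(1/\theta)}\int_{\theta^{1/2}}^{\theta^{1/4}}s^{N-4}ds\le\frac{Ch_I^{N-2}}{\log(1/\theta)}.
\]
The wedge $\Gamma=\{y\in I_0,\ |t|\le z,\ r\le z\le1\}$ has distance at least $h_I/\sqrt2$ from $\ell_I$, so $\zeta_I=1$ on $\Gamma$. Use $\zeta=\zeta_0\min_I\zeta_I$ in \eqref{log}, where $\zeta_0$ is a fixed cut-off function equal to $1$ on $B_L$. By \eqref{count}, for $k\ge\log(1/\theta)$,
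\[
\int_\Gamma|\nabla g|^2\le\frac{Ck}{\log(1/\theta)}.
\]

Let $m(s)=\frac12\int_{-1}^1\int_{I_0}g(y,\tau s,s)\,dy\,d\tau$. The bound on $1-\phi$ and Harnack's inequality in $\{z>0\}$ give $m(1)\le C$. Since $\int_\Gamma z^{-2}=2k\log2$,
\[
m(r)\le m(1)+\int_\Gamma\frac{|\nabla g|}{z}\le\frac{Ck}{\sqrt{\log(1/\theta)}}.
\]
By Harnack's inequality, the mean of $g(c_I,r)$ over the leaves is at most $m(r)+C$. As $g\ge0$, at least half of the leaves have $g(c_I,r)\le2m(r)+C$. Harnack's inequality in the ball $B((c_I,r),r)$ gives $\phi(c_I,s)\ge2^{1-N}(s/r)\phi(c_I,r)$ for $0<s<r$. Hence $\mu(c_I)\ge c\,r^{-1}\phi(c_I,r)$, and the lemma follows.
\end{proof}

\subsection{Thickening the plate}
We may assume $\beta<1$. To make room for pipes, we attach a shallow ridge to the lower side of $D$. Put
\[
\sigma=r^{3\beta},\qquad S_I=D_I(\theta)\times[-\sigma h_I,0],\qquad S=D\cup\bigcup_{I\ne I_0}S_I.
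\]
Note that $\sigma$ is much smaller than $\theta$ when $k$ is large.

\begin{lemma}\label{ridge}
$\|U_S-U\|^2\le C_\theta\sigma k$.
\end{lemma}
\begin{proof}
Write $U=(U',U_N)$. On $S_I^*=D_I(2\theta)\times[-2\sigma h_I,0]$ define
\[
A(x',z)=\int_0^zU'(x',s)\,ds.
\]
Since $U$ is solenoidal and vanishes on $D$, we have $U=(\partial_zA,-\Div_{x'}A)$, and $A=\nabla A=0$ at $z=0$. By \eqref{refl}, $|\nabla^2A|\le C_\theta/h_I$ on $S_I^*$. Hence $|\nabla A|\le C_\theta\sigma$ and $|A|\le C_\theta\sigma^2h_I$ there.

Choose smooth functions $0\le\chi_I\le1$, equal to $1$ near $S_I$ and supported in the interior of $D_I(2\theta)\times[-2\sigma h_I,2\sigma h_I]$, with $|\nabla^j\chi_I|\le C_\theta(\sigma h_I)^{-j}$ for $j\le2$. Put $\chi=1-\prod_I(1-\chi_I)$, and define
\[
Y=\big(\partial_z(\chi A),-\Div_{x'}(\chi A)\big)\ \text{ for }z\le0,\qquad Y=0\ \text{ for }z>0.
\]
This field is Lipschitz and solenoidal, and it equals $U$ on $S$. It is supported in $\bigcup S_I^*$, and $|\nabla Y|\le C_\theta/h_I$ on $S_I^*$. Thus $\|Y\|^2\le C_\theta\sigma k$ by \eqref{count}.

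By Lemma~\ref{dense}, $U-Y\in e-E+V(\R^N\setminus S)$. So $U_S-U+Y$ belongs to $V(\R^N\setminus S)$, while $U_S-U$ is orthogonal to this space. It follows that $\|U_S-U\|\le\|Y\|$.
\end{proof}

Let $P_S$ be a pressure for $U_S$ in $\R^N\setminus S$, normalized so that $P_S-P$ has mean zero in $B_L^+=B_L\cap\{z>0\}$. By (F3), the traction
\[
T=(\partial_zU_S-P_Se)\big|_{z=0^+}
\]
is smooth in the relative interior of $D$. The next lemma finds many leaves on which $T$ is large and has almost the same value.

\begin{lemma}\label{traction}
Put $a=\sigma^2r$. There are a number $M\ge r^{\beta-1}$ and a family $\mathcal G$ of $n\ge k^{-3}r^{2-N}$ leaves such that
\begin{align*}
|T-Me|&\le 2M/k&&\text{for }|x'-c_I|<a,\ I\in\mathcal G,\\
|T|&\le 2M/k&&\text{for }|x'-c_{I_0}|<\theta/2.
\end{align*}
\end{lemma}
\begin{proof}
The pair $\xi=U_S-U$, $\pi=P_S-P$ solves the homogeneous Stokes system in $B_L^+$, and $\xi=0$ on $D$. By (F1) and Lemma~\ref{ridge},
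\[
\int_{B_L^+}(|\nabla\xi|^2+\pi^2)\le C_\theta\sigma k.
\]
Also $T=\mu e+\partial_z\xi-\pi e$ by Lemma~\ref{explicit}. Applying (F3) in the half-ball of radius $\theta$ about $c_{I_0}$, we get $|T|\le C_\theta$ for $|x'-c_{I_0}|<\theta/2$. This gives the second assertion for any $M\ge r^{\beta-1}$.

For a leaf $I$, let $b_I$ be the supremum of $|T-\mu e|$ over $|x'-c_I|<\theta r/2$. The half-balls of radius $\theta r$ about the points $c_I$ are disjoint, so (F3) gives $\sum b_I^2\le C_\theta r^{-N}\sigma k$. Hence at least three quarters of the leaves have $b_I\le C_\theta r^{-1}\sqrt{\sigma k}$. By \eqref{refl}, $|\mu(x')-\mu(c_I)|\le C_\theta\sigma^2/r$ for $|x'-c_I|<a$.

Now use $\sigma=r^{3\beta}$ and Lemma~\ref{moser}. At least a quarter of the leaves satisfy
\[
r^{\beta-1}\le\mu(c_I)\le C_\theta/r,\qquad |T-\mu(c_I)e|\le r^{\beta-1}/k\quad\text{for }|x'-c_I|<a.
\]
The range of $\mu(c_I)$ is covered by at most $Ck^2$ intervals $[M,(1+1/k)M]$ with $M\ge r^{\beta-1}$. Take the interval that contains the most values.
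\end{proof}

\section{The hollow tree}\label{S4}
The goal of this section is the following near-equality in \eqref{morrey}.

\begin{prop}\label{amp}
For every $\eps>0$ there are arbitrarily small $\delta>0$ with this property. There are a compact set $K\subset B_1$, whose complement is a smooth domain, and a ball $G\subset B_1$ of radius $\delta$, such that
\[
\int_G|U_K|\ge\delta^{\frac N2+1+\eps}.
\]
\end{prop}

\subsection{Opening the holes}
With the notation of Lemma~\ref{traction}, put
\[
\delta=n^{1/N}a\le\sigma^2r^{2/N}.
\]
In the plane $z=0$, let $\Sigma_I$ be the open disc of radius $a$ about $c_I$, and let $\Sigma=\bigcup_{I\in\mathcal G}\Sigma_I$. Let $\Sigma_0$ be the open disc of radius $\delta$ about $c_{I_0}$. The concentric discs of twice these radii are disjoint and lie on the top of the ridge. Define
\[
K=\partial S\setminus(\Sigma\cup\Sigma_0),\qquad X=V(\R^N\setminus K).
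\]
Thus the interior of $S$ is now filled with fluid, which communicates with the upper half-space through the holes. Since $K\subset S$, we have $U_K-U_S\in X$.

A field $v\in X$ vanishes on the annulus $a<|x'-c_I|<2a$ around each hole $\Sigma_I$. The trace and Poincar\'e inequalities give
\[
\int_{\Sigma_I}|v|\le Ca^{N/2}\|\nabla v\|_{L^2(B((c_I,0),2a))},
\]
and likewise for $\Sigma_0$. Since $na^N=\delta^N$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{trace}
\int_{\Sigma\cup\Sigma_0}|v|\,dx'\le C\delta^{N/2}\|v\|.
\end{equation}
So the flux
\[
\Phi(v)=\int_\Sigma v\cdot e\,dx'=-\int_{\Sigma_0}v\cdot e\,dx'
\]
is a bounded functional on $X$. The second equality is the divergence theorem in $S$, applied first to test fields.

\subsection{Conductance of the tree}
\begin{lemma}\label{cond}
The norm of $\Phi$ on $X$ is at least $c\,\delta^{N/2}$.
\end{lemma}
\begin{proof}
Introduce the balls
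\[
B_I^\pm=B\big((c_I,\pm\tfrac{\sigma h_I}4),\tfrac{\sigma h_I}8\big),\qquad
O_I^\pm=B\big((c_I,\pm a),\tfrac a2\big),\qquad
O_0^\pm=B\big((c_{I_0},\pm\delta),\tfrac\delta2\big).
\]
For $I\in\mathcal G$, let $v_I$ be the sum of the ducts along the closed chain
\[
O_0^+,\ O_0^-,\ B_{I_0}^-,\dots,B_{\hat I}^-,\ B_I^-,\ O_I^-,\ O_I^+,\ B_I^+,\ B_{\hat I}^+,\dots,B_{I_0}^+,\ O_0^+,
\]
where the dots run through the ancestors of $I$. The convex hull of two consecutive balls avoids $K$. Indeed, it lies in $\{z>0\}$, or in the interior of one convex set $S_{I'}$, or it passes from such an interior to $\{z>0\}$ through a hole. The divergences cancel, so $v_I$ is a test field in $\R^N\setminus K$. Only the duct from $O_I^-$ to $O_I^+$ crosses $\Sigma$, and its flux is $1$. Hence $v_*=n^{-1}\sum_{I\in\mathcal G}v_I$ has $\Phi(v_*)=1$.

We estimate $\|v_*\|$ by Lemma~\ref{duct}. The three ducts that involve $O_0^\pm$ contribute at most $C\delta^{-N/2}$. The three ducts that involve $O_I^\pm$ have norms at most $Ca^{-N/2}$, and their supports are disjoint for different leaves. Their total contribution is therefore at most $Cn^{-1/2}a^{-N/2}=C\delta^{-N/2}$.

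Finally, let $I'\ne I_0$ be a cube of side $h$. The two ducts between $B_{I'}^\pm$ and $B_{\hat I'}^\pm$ have norms at most $C\sigma^{-1}(\sigma h)^{-N/2}$. They occur in $v_*$ with the weight
\[
p_{I'}=\frac{\#\{I\in\mathcal G:I\subset I'\}}n\le\frac{(h/r)^{N-2}}n .
\]
For fixed $h$ these weights sum to $1$, and the supports have bounded overlap. So the cubes of side $h$ contribute at most
\[
C\sigma^{-1}(\sigma h)^{-N/2}\Big(\sum p_{I'}^2\Big)^{1/2}\le C\sigma^{-\frac N2-1}n^{-1/2}r^{1-\frac N2}h^{-1}.
\]
The sum over dyadic $h\ge r$ is at most $C\sigma^{-N/2-1}(nr^N)^{-1/2}$. This is at most $C\delta^{-N/2}$, because $\delta^{N/2}=\sigma^N(nr^N)^{1/2}$. Thus $\|v_*\|\le C\delta^{-N/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{amp}}
Let $v$ be a test field in $\R^N\setminus K$. Its support meets $\partial S$ only in a compact subset of the holes, where $(U_S,P_S)$ is smooth from above. Since $U_S=0$ in $S$ and $\langle U_K,v\rangle=0$, Green's formula in $\R^N\setminus S$ gives
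\[
\langle U_K-U_S,v\rangle=-\langle U_S,v\rangle=\int_{\Sigma\cup\Sigma_0}T\cdot v\,dx'.
\]
By Lemma~\ref{traction}, \eqref{trace} and density,
\[
\big|\langle U_K-U_S,v\rangle-M\Phi(v)\big|\le\frac{CM}k\,\delta^{N/2}\|v\|\qquad\forall v\in X.
\]
Take for $v$ the element $W\in X$ that represents $\Phi$. Then $\|W\|\ge c\,\delta^{N/2}$ by Lemma~\ref{cond}. Hence, for large $k$,
\[
\Phi(U_K-U_S)=\langle U_K-U_S,W\rangle\ge M\|W\|\Big(\|W\|-\frac Ck\delta^{N/2}\Big)\ge cM\delta^N.
\]

The trace of $U_S$ on $\Sigma_0$ is zero, so the flux of $U_K$ through $\Sigma_0$ has modulus at least $cM\delta^N$. The same flux crosses almost every upper hemisphere about $c_{I_0}$ with radius between $\delta$ and $2\delta$. Therefore
\begin{equation}\label{nozzle}
\int_{B((c_{I_0},0),2\delta)}|U_K|\ge cM\delta^{N+1}=c\,\delta^{\frac N2+1}\cdot M\delta^{N/2}.
\end{equation}
The bounds on $M$ and $n$, together with $r\ge\delta^{N/2}$, give for large $k$
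\[
M\delta^{N/2}\ge r^{\beta-1}\sigma^N\big(k^{-3}r^2\big)^{1/2}=k^{-3/2}r^{(3N+1)\beta}\ge r^{(3N+2)\beta}\ge\delta^{2N^2\beta}.
\]
Fix $\theta$ so small that $2N^2\beta<\eps$.

It remains to smooth the obstacle. Let $\mathcal O$ be the unbounded component of $\R^N\setminus K$. By minimality, $U_K$ vanishes on the other components. Exhaust $\mathcal O$ by increasing smooth domains $\mathcal O_i\supset\R^N\setminus B_L$. The union of the spaces $V(\mathcal O_i)$ is dense in $V(\mathcal O)$, so the flows past $\R^N\setminus\mathcal O_i$ converge to $U_K$ in norm. For large $i$ they satisfy \eqref{nozzle} with a smaller $c$. Now dilate by $1/L$ and rename $2\delta/L$ as $\delta$. Since $\delta\to0$ as $k\to\infty$, the strict inequality $2N^2\beta<\eps$ absorbs all the constants. \qed

\section{Proof of main theorems}\label{S5}
Fix $\Omega_0$ and $f$ as in Theorem~\ref{T1}. We treat $\kappa=0$ and $\kappa=1$ together, and call a solution of \eqref{weak} a \emph{flow}. In every subdomain of $\Omega_0$, a flow satisfies $\|u\|\le C\|f\|_{L^{2N/(N+2)}}$. When $\kappa=1$, the smallness of $f$ therefore ensures that
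\begin{equation}\label{small}
\|u\|_{L^3}\|v\|_{L^6}\le\tfrac14\|v\|\qquad\forall v\in V.
\end{equation}
This also makes the flow unique.

\subsection{Inserting one tree}
\begin{lemma}\label{insert}
Let $u$ be the flow in a smooth domain $\Omega\subset\Omega_0$. Suppose that $B(x_0,3d)\subset\Omega\setminus\supp f$ and $u(x_0)\ne0$, and let $\eta>0$. Then $B(x_0,d)$ contains a compact set $K'$ and a ball $G'$ of some radius $\rho$ such that $\Omega'=\Omega\setminus K'$ is a smooth domain, and the flow $u'$ in $\Omega'$ satisfies
\[
\|u'-u\|\le\eta,\qquad\int_{G'}|u'|\ge2\rho^{\frac N2+1+\eta}.
\]
\end{lemma}
\begin{proof}
After a rigid motion, $x_0=0$ and $u(0)=\lambda e$ with $\lambda>0$. Apply Proposition~\ref{amp} with $\eps=\eta/(3N)$ and small $\delta$. Put
\[
R=\delta^{6\eps},\qquad K'=RK,\qquad G'=RG,\qquad\rho=R\delta,\qquad w_R=e-U_K(\cdot/R).
\]
The constants below are independent of $\delta$ and $K$. Since $\R^N\setminus K$ is connected, so is $\Omega'$. Consider the fields in $V$
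\[
\psi=u'-u+\lambda w_R,\qquad b=\lambda(w_R-\Pi_dw_R)-\Pi_R(u-\lambda e).
\]
The difference $\psi-b$ equals $u'-\lambda U_K(\cdot/R)$ in $B_R$, and equals $u'-u$ outside $B_{2d}$. So it vanishes outside $\Omega'$, and it belongs to $V(\Omega')$ by (F2). Lemmas~\ref{cut} and \ref{decay} and the smoothness of $u$ near $0$ give
\[
\|b\|\le C(R^{N-2}+R^{N/2}).
\]
For $v\in V(\Omega')$ we have $\langle w_R,v\rangle=0$, and hence
\[
\langle\psi,v\rangle=\kappa\int(u'\otimes u'-u\otimes u)\cdot\nabla v.
\]
Take $v=\psi-b$. If $\kappa=0$, this gives $\|\psi\|\le\|b\|$. If $\kappa=1$, then \eqref{small} and Lemma~\ref{decay} give
\[
\|u'\otimes u'-u\otimes u\|_{L^2}\le\tfrac12\|\psi\|+C\|w_R\|_{L^3(\Omega)}\le\tfrac12\|\psi\|+CR\log(1/R),
\]
so that $\|\psi\|\le C(\|b\|+R\log(1/R))$. In both cases,
\[
\|\psi\|\le CR^{\frac N2-1+\frac13}.
\]
Since $\|w_R\|\le CR^{N/2-1}$, we obtain $\|u'-u\|\le\eta$ for small $\delta$.

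Next, $u'=\lambda U_K(\cdot/R)+(u-\lambda e)+\psi$, and $|u-\lambda e|\le CR$ in $G'$. Applying \eqref{morrey} to $\psi$, we find for small $\delta$
\[
\int_{G'}|u'|\ge R^N\delta^{\frac N2+1}\big(\lambda\delta^\eps-CR^{1/3}\big)\ge\frac\lambda2\,\rho^{\frac N2+1}\delta^{(3N-5)\eps}\ge2\rho^{\frac N2+1+\eta}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $u_0$ be the flow in $\Omega_0$, and put $G_0=B$. Suppose that we have a smooth domain $\Omega_{j-1}$ and a ball $G_{j-1}\subset B$ on which the flow $u_{j-1}$ in $\Omega_{j-1}$ does not vanish identically. Choose $x_j$ and $0<d_j\le2^{-j}$ with
\[
u_{j-1}(x_j)\ne0,\qquad B(x_j,6d_j)\subset G_{j-1}\cap\Omega_{j-1}.
\]
Lemma~\ref{insert} provides $K_j,G_j\subset B(x_j,d_j)$ and the flow $u_j$ in $\Omega_j=\Omega_{j-1}\setminus K_j$. Let $\rho_j$ be the radius of $G_j$, and put $m_j=\rho_j^{N/2+1+1/j}$. By \eqref{morrey}, taking $\eta\le1/j$ small enough, we obtain
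\[
\int_{G_j}|u_j|\ge2m_j,\qquad\|u_j-u_{j-1}\|\le2^{-j},\qquad\int_{G_i}|u_j-u_{j-1}|\le2^{-j}m_i\quad(1\le i<j).
\]
In particular, the induction continues.

The balls $G_j$ shrink to a point $x_*$ that lies in all of them, and $u_j$ converges in $V$ to a field $u$. Put $F=\{x_*\}\cup\bigcup_jK_j$ and $\Omega=\Omega_0\setminus F$. By construction,
\[
\bigcup_{i\ge j}K_i\subset B(x_*,2d_j),\qquad B(x_*,5d_j)\subset\Omega_{j-1}.
\]
Hence $F$ is compact, and $\Omega$ is the increasing union of the smooth domains
\[
\Omega_j^\circ=\Omega_{j-1}\setminus\overline{B(x_*,2d_j)}.
\]
So $\Omega$ is connected, and its boundary is smooth except at $x_*$.

Take $x_*$ as the origin. Since $u\in V(\Omega_{j-1})$, (F2) shows that $u-\Pi_{2d_j}u\in V(\Omega_j^\circ)\subset V(\Omega)$. Lemma~\ref{cut} now gives $u\in V(\Omega)$. Every solenoidal $v\in H_0^1(\Omega)^N$ belongs to each $V(\Omega_j)$, so we may pass to the limit in \eqref{weak}. Thus $u$ is the flow in $\Omega$. This argument also shows that $u$ remains the solution if one uses all solenoidal fields in $H^1_0(\Omega)^N$ in place of $V(\Omega)$.

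Finally,
\[
\int_{B_{2\rho_j}}|u|\ge\int_{G_j}|u|\ge\rho_j^{\frac N2+1+\frac1j},
\]
which proves \eqref{main}.

If $|x|^{\gamma-1}u\in L^2$ with $\gamma<0$, or if $u\in L^q$ with $q>2^*$, then H\"older's inequality bounds $\int_{B_\rho}|u|$ by $C\rho^{N/2+1-\gamma}$ or by $C\rho^{N-N/q}$, respectively. Both bounds contradict \eqref{main}. The assertions on $\nabla u$ follow from the weighted Hardy inequality for $-\frac{N-2}2<\gamma<0$ and from Sobolev's inequality. They extend to all smaller $\gamma$ because $\Omega$ is bounded. \qed

\subsection{Proof of Theorem \ref{T2}}
Write $u_f$ for the Stokes flow with force $f$. The identity $\int u_f\cdot g=\int f\cdot u_g$ has two consequences. Inequality \eqref{RL} for $\gamma$ is equivalent to \eqref{RL} for $-\gamma$. The estimate in (b) for $(s,q)$ is equivalent to that for the conjugate exponents $(q',s')$.

For the negative assertions it therefore suffices to exclude $\gamma<0$ and $q>2^*$. Take $\Omega$, $f$ and $u$ from Theorem~\ref{T1}, with $\Omega_0=B_1$; for (a), translate $x_*$ to the origin. Exhaust $\Omega$ by increasing smooth domains that are compactly contained in it and contain $\supp f$. The flows in these domains are orthogonal projections of $u$, and they converge to $u$ in $V$. By Fatou's lemma, a uniform estimate would contradict (i) or (ii).

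The positive assertion in (b) follows from $\|u\|^2=\int f\cdot u$ and the inequalities of Sobolev and H\"older. In (a), Hamamoto's inequality \eqref{HL} gives
\[
C_{N,0}\big\||x|^{-1}u\big\|_{L^2}^2\le\|u\|^2=\int f\cdot u\le\big\||x|f\big\|_{L^2}\big\||x|^{-1}u\big\|_{L^2},
\]
which is \eqref{RL} with $\gamma=0$ and $c=C_{N,0}^2$.

To see that this constant is sharp, let $\Omega=\{1/R<|x|<R\}$. The minimum $\lambda_R$ of $\|v\|^2/\int|v|^2|x|^{-2}$ over $V(\Omega)\setminus\{0\}$ is attained at some $u$. This $u$ is the Stokes flow with force $f=\lambda_R|x|^{-2}u$, and it gives equality in \eqref{RL} with $c=\lambda_R^2$. Since $C_{N,0}$ is the best constant in \eqref{HL}, we have $\lambda_R\to C_{N,0}$ as $R\to\infty$. Approximating $f$ in $L^2$ by elements of $C_c^\infty(\Omega)^N$ completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{BS} R. M. Brown and Z. Shen, \emph{Estimates for the Stokes operator in Lipschitz domains}, Indiana Univ. Math. J. 44 (1995), 1183--1206.
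\bibitem{CM} O. Costin and V. Maz'ya, \emph{Sharp Hardy-Leray inequality for axisymmetric divergence-free fields}, Calc. Var. Partial Differential Equations 32 (2008), 523--532.
\bibitem{DHN} G. De Philippis, J. Hirsch and M. Nahon, \emph{Optimal regularity for vectorial, higher order and non-minimizing Bernoulli problems}, arXiv:2609.12180.
\bibitem{DM} M. Dindo\v s and V. Maz'ya, \emph{$L^p$ solvability of the stationary Stokes problem on domains with conical singularity in any dimension}, arXiv:1007.5495.
\bibitem{DDLLN} A. Do, T. Duong, N. Lam, G. Lu and V. H. Nguyen, \emph{Optimal stability hierarchies of the Heisenberg uncertainty principle for solenoidal fields and of the second order Caffarelli-Kohn-Nirenberg inequalities}, arXiv:2609.31579.
\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.
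\bibitem{GM} M. Giaquinta and G. Modica, \emph{Non linear systems of the type of the stationary Navier-Stokes system}, J. Reine Angew. Math. 330 (1982), 173--214.
\bibitem{H} N. Hamamoto, \emph{Sharp Hardy-Leray inequality for solenoidal fields}, arXiv preprint, 2023.
\bibitem{H2} N. Hamamoto, \emph{Sharp Rellich-Leray inequality with any radial power weight for solenoidal fields}, Calc. Var. Partial Differential Equations 60 (2021).
\bibitem{KMS} V. A. Kozlov, V. G. Maz'ya and C. Schwab, \emph{On singularities of solutions to the Dirichlet problem of hydrodynamics near the vertex of a cone}, J. Reine Angew. Math. 456 (1994), 65--97.
\bibitem{Le} J. Leray, \emph{\'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique}, J. Math. Pures Appl. 12 (1933), 1--82.
\bibitem{LM} G. Luo and V. G. Maz'ya, \emph{Wiener type regularity of a boundary point for the 3D Lam\'e system}, arXiv:0901.3186.
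\bibitem{MM} S. Mayboroda and V. Maz'ya, \emph{Boundedness of the gradient of a solution and Wiener test of order one for the biharmonic equation}, Invent. Math. 175 (2009), 287--334.
\bibitem{Ma} V. Maz'ya, \emph{Seventy five (thousand) unsolved problems in analysis and partial differential equations}, Integral Equations Operator Theory 90 (2018), Paper No. 25.
\bibitem{MN} V. G. Maz'ya and S. A. Nazarov, \emph{The vertex of a cone can be nonregular in the Wiener sense for a fourth-order elliptic equation}, Math. Notes 39 (1986), 14--16.
\bibitem{Mo} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961), 577--591.
\bibitem{Sh1} Z. Shen, \emph{A note on the Dirichlet problem for the Stokes system in Lipschitz domains}, Proc. Amer. Math. Soc. 123 (1995), 801--811.
\bibitem{Sh2} Z. Shen, \emph{Resolvent estimates for the Stokes operator in a three-dimensional Lipschitz domain}, arXiv:2609.02552.
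\bibitem{So} H. Sohr, \emph{The Navier-Stokes Equations: An Elementary Functional Analytic Approach}, Birkh\"auser, 2001.
\end{thebibliography}
\end{document}
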